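\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A short proof of the functional CLT for Markov chains started at a point}

\bigskip

Abstract
\end{center}

We give a short proof of the quenched functional central limit theorem of
Barrera, Peligrad and Peligrad. The partial sums are written as one martingale
plus a telescoping term, and an upcrossing argument shows that this term is
almost surely $o(\sqrt{n})$. All the estimates are made under the stationary
law. With a few more lines, the same argument proves the conjecture of these
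authors that the functional CLT of Dedecker and Rio is quenched.

\section{Introduction and results}

A limit theorem for a stationary Markov chain is called quenched if it remains
true when the chain starts from a fixed state, for almost every state. This
does not follow from the stationary theorem (Voln\'{y} and Woodroofe, 2010),
and a direct proof has to deal with a nonstationary process. Almost sure
statements, on the other hand, pass to almost every starting point at no cost.
In this note we reduce the main theorem of Barrera, Peligrad and Peligrad
(2016) to such a statement.

Let $(\xi_n)_{n\in\mathbb{Z}}$ be a stationary ergodic Markov chain with state
space $(S,\mathcal{A})$, transition kernel $Q$ and marginal law $\pi$. The
kernel acts on functions by $Qu(x)=\int u(y)Q(x,dy)$. We write $\E_\pi$ for
the integral with respect to $\pi$, and $\E_k$ for the conditional expectation
given $\mathcal{F}_k=\sigma(\xi_i,\,i\leq k)$. Fix $f\in\LL_2(\pi)$ with
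$\E_\pi f=0$ and put
\[
S_n=S_n(f)=\sum_{k=1}^n f(\xi_k).
\]
If $\PP^x$ is the law of $(\xi_n)_{n\geq0}$ started at $x$, the stationary law
is $\PP=\int\PP^x\,\pi(dx)$. Therefore
\begin{equation}
\PP(A)=1\quad\text{implies}\quad\PP^x(A)=1\text{ for $\pi$-almost all }x.
\label{transfer}
\end{equation}
We say that the quenched functional CLT holds if there is
$\sigma\in[0,\infty)$ such that, for $\pi$-almost all $x$,
\[
\frac{S_{[nt]}}{\sqrt n}\Rightarrow\sigma W(t)\quad\text{under }\PP^x .
\]
Here $W$ is a standard Brownian motion and $\Rightarrow$ is weak convergence
in the Skorohod space $D[0,1]$.

This property is classical for $f\in(I-Q)\LL_2(\pi)$ (see Borodin and
Ibragimov, 1994). Derriennic and Lin (2003) and Cuny and Merlev\`{e}de (2014)
obtained it under growth conditions on $\|\sum_{j=0}^nQ^jf\|_2$. Dedecker et
al.\ (2014) proved it, by a blocking method, when
$\sum_j\E_\pi|fQ^jf|<\infty$. Now define
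\[
f_m=\frac1m\sum_{j=1}^mQ^jf,\qquad
g_f=\sup_{n\geq0}\Big|\sum_{j=0}^nQ^jf\Big| .
\]
The first assertion below is Theorem 3 of Barrera et al.\ (2016). The second
one is what makes a short proof possible.

\begin{theorem}
\label{main}Assume that
\begin{equation}
(f_mg_f)_{m\geq1}\text{ is uniformly integrable.}\label{UI}
\end{equation}
Then the quenched functional CLT holds. Moreover, there is a martingale
$(M_n)$ with stationary, ergodic, square integrable differences such that
\begin{equation}
S_n-M_n=o(\sqrt n)\quad\PP\text{-a.s.},\label{approx}
\end{equation}
and $\sigma^2=\E M_1^2$.
\end{theorem}

The original proof uses a different martingale for each $m$. It bounds the
errors under $\PP^x$ by Rio's maximal inequality and Hopf's ergodic theorem
for Markov operators, and then removes $m$ by a theorem on iterated weak
limits. None of these three results is needed here. We solve the Poisson
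equation $h-Qh=Qf$, with $h$ possibly not integrable, and we check directly
that $h(\xi_n)=o(\sqrt n)$ almost surely. Of condition (\ref{UI}) we use only
that $g_f$ is finite and $f_1g_f$ is integrable.

A small change in the construction of $h$ lets us take the supremum out of the
integral.

\begin{theorem}
\label{ext}The conclusions of Theorem \ref{main} hold if, for some integer
$m\geq0$,
\begin{equation}
\sup_{n\geq0}\E_\pi\Big|(Q^mf)\sum_{j=0}^nQ^jf\Big|<\infty.\label{bounded}
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor}Each of the following conditions implies the quenched functional
CLT.

(a) $|f\sum_{j=0}^nQ^jf|$ converges in $\LL_1(\pi)$.

(b) $\sum_{j\geq1}\E_\pi|(Q^mf)(Q^jf)|<\infty$ for some $m\geq0$.

(c) $f\in\LL_p(\pi)$, and either $g_f\in\LL_q(\pi)$ or
$f\in(I-Q)\LL_q(\pi)$, where $p\in[2,\infty]$ and $1/p+1/q=1$.
\end{corollary}

Part (a) is Conjecture 9 of Barrera et al.\ (2016), the quenched version of
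the theorem of Dedecker and Rio (2000). Part (b) contains their Corollary 4,
and with it their application to strongly mixing sequences. Part (c) contains
their Corollaries 6 and 7 and does not require reversibility. We make no claim
about their Conjecture 10, on the Kipnis--Varadhan condition.

Several ingredients come from earlier work. The decomposition into a
martingale and a coboundary is due to Gordin (1969). The resolvent and its
energy identity are used as in Kipnis and Varadhan (1986) and Maxwell and
Woodroofe (2000). Constructing a corrector from its increments and then
bounding its growth is a familiar plan for random walks in random environment.
The closest results we know to Lemma \ref{small} are those of Voln\'{y} and
Samek (2000) and Giraudo (2015), who impose separate moment conditions on a
transfer function and on its increment, and of Dedecker et al.\ (2010), who
impose a mixing type condition. Their almost sure bounds are
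$o(\sqrt{n\log\log n})$. The proof of the lemma combines the summation used in
Kolmogorov's strong law with a crossing argument of the kind used in
stochastic approximation. We have not found the lemma itself, or Theorem
\ref{ext}, in the literature.

\section{Preliminary considerations}

For a measurable function $u:S\to\mathbb{R}$ we write
\[
\nabla u=u(\xi_1)-u(\xi_0).
\]
If $h\in\LL_2(\pi)$, then $h(\xi_n)/\sqrt n\to0$ almost surely by the
Borel--Cantelli lemma. The next lemma reaches this conclusion without assuming
that $h$ is even integrable.

\begin{lemma}
\label{small}Let $h:S\to\mathbb{R}$ be measurable, with $\nabla h\in\LL_2$ and
$h(\xi_0)\E_0(\nabla h)\in\LL_1$. Then $h(\xi_n)/\sqrt n\to0$ $\PP$-a.s.
\end{lemma}

\textbf{Proof of Lemma \ref{small}.} Fix $\varepsilon>0$ and set
\[
Y_k=\frac{h(\xi_k)}{\sqrt k},\qquad \Delta_k=h(\xi_{k+1})-h(\xi_k),\qquad
I_k=\mathbf{1}_{\{\varepsilon<Y_k\leq2\varepsilon\}}.
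\]
The set $J(z)=\{k\geq1:\varepsilon<z/\sqrt k\leq2\varepsilon\}$ is empty for
$z\leq0$. For $z>0$ it has at most $z^2/\varepsilon^2$ elements, and each of
them satisfies $1/\sqrt k\leq2\varepsilon/z$. So, by stationarity,
\begin{align*}
\sum_{k\geq1}\frac{\E(I_k\Delta_k^2)}{k}
&=\E\Big(\Delta_0^2\sum_{k\in J(h(\xi_0))}\frac1k\Big)
\leq4\,\E\Delta_0^2<\infty,\\
\sum_{k\geq1}\frac{\E(I_k|\E_k\Delta_k|)}{\sqrt k}
&=\E\Big(|\E_0\Delta_0|\sum_{k\in J(h(\xi_0))}\frac1{\sqrt k}\Big)
\leq\frac2\varepsilon\,\E|h(\xi_0)\E_0\Delta_0|<\infty.
\end{align*}
By the first line, the martingale with differences
$I_k(\Delta_k-\E_k\Delta_k)/\sqrt k$ is bounded in $\LL_2$, so it converges
a.s. By the second, $\sum_kI_k\E_k\Delta_k/\sqrt k$ converges absolutely a.s.
Hence, almost surely,
\begin{equation}
\sum_{k\geq1}\frac{I_k\Delta_k}{\sqrt k}\text{ converges},\qquad
\frac{\Delta_k}{\sqrt k}\to0,\qquad\liminf_k|Y_k|=0.\label{three}
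\end{equation}
The second property holds because $\Delta_0\in\LL_2$, and the third because
$Y_k\to0$ in probability.

Take a path satisfying (\ref{three}) and suppose that $Y_k>2\varepsilon$
infinitely often. Since also $Y_k\leq\varepsilon$ infinitely often, there are
$a<b$, with $a$ arbitrarily large, such that $Y_a\leq\varepsilon$,
$Y_b>2\varepsilon$ and $I_k=1$ for $a<k<b$. For $a\leq k<b$ we have
$h(\xi_{k+1})>0$, and so
$Y_{k+1}\leq h(\xi_{k+1})/\sqrt k=Y_k+\Delta_k/\sqrt k$. Adding these
inequalities,
\[
\varepsilon<Y_b-Y_a\leq\frac{\Delta_a}{\sqrt a}
+\sum_{a<k<b}\frac{I_k\Delta_k}{\sqrt k}.
\]
By (\ref{three}) the right side tends to $0$ as $a\to\infty$, a contradiction.
Thus $\limsup_kY_k\leq2\varepsilon$ a.s. It remains to let
$\varepsilon\to0$ along a sequence and to apply the result to $-h$ as well.
$\square$

\bigskip

Besides Birkhoff's theorem, the proof of Theorem \ref{main} relies on two
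textbook results. One is the Banach--Saks theorem: a bounded sequence in a
Hilbert space has a subsequence whose arithmetic means converge in norm. The
other is the martingale functional CLT (Jacod and Shiryaev, 2003, Theorem
VIII.3.33).

\begin{theorem}
\label{mart}Let $(D_k)_{k\geq1}$ be square integrable martingale differences
for a filtration $(\mathcal{G}_k)_{k\geq0}$, and let $\sigma\in[0,\infty)$.
Suppose that, in probability and for every $\varepsilon>0$,
\[
\frac1n\sum_{k=1}^n\E(D_k^2|\mathcal{G}_{k-1})\to\sigma^2,\qquad
\frac1n\sum_{k=1}^n
\E(D_k^2\mathbf{1}_{\{|D_k|>\varepsilon\sqrt n\}}|\mathcal{G}_{k-1})\to0.
\]
Then $n^{-1/2}\sum_{k=1}^{[nt]}D_k\Rightarrow\sigma W(t)$.
\end{theorem}

\section{Proofs}

\textbf{Proof of Theorem \ref{main}.}

Put $\varphi=Qf=f_1$. By (\ref{UI}), $\varphi g_f$ is integrable. Also
$g_f<\infty$ $\pi$-a.s. Indeed, where some $f_m$ is nonzero this follows from
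the integrability of $f_mg_f$, and where all $f_m$ vanish we have $g_f=|f|$.

\medskip

\emph{Step 1: the Poisson equation.} For $1/2\leq r<1$ define, in
$\LL_2(\pi)$,
\begin{equation}
h_r=\sum_{j\geq0}r^jQ^j\varphi
=(1-r)\sum_{n\geq0}r^n\sum_{j=0}^nQ^j\varphi.\label{abel}
\end{equation}
The second expression gives $|h_r|\leq2g_f$, so
$C:=\sup_r\E_\pi|\varphi h_r|<\infty$. Since $\varphi=h_r-rQh_r$ and
$\|\nabla h_r\|_2^2=2\E_\pi(h_r^2-h_rQh_r)$, we have
\[
(1-r)\|h_r\|_2^2+\frac r2\|\nabla h_r\|_2^2=\E_\pi(\varphi h_r)\leq C.
\]
Thus $(\nabla h_r)$ is bounded in $\LL_2$, and $(1-r)\|h_r\|_2\to0$ as
$r\to1$. The latter implies
\[
\E_0(\nabla h_r)=(1-r)Qh_r(\xi_0)-\varphi(\xi_0)\to-\varphi(\xi_0)
\quad\text{in }\LL_2.
\]
Apply the Banach--Saks theorem to $\nabla h_r$ along a sequence $r\to1$, and
then extract an almost surely convergent subsequence of the means. We obtain
averages $u_n$ of the functions $h_r$ and a variable $\Delta\in\LL_2$ such
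that
\begin{equation}
\nabla u_n\to\Delta\quad\text{a.s.},\qquad\E_0\Delta=-\varphi(\xi_0).
\label{limit}
\end{equation}
Let $h=\limsup_nu_n$. Then $|h|\leq2g_f$, so $\varphi h$ is integrable and $h$
is finite outside a null set, on which we redefine it as $0$. Taking upper
limits in $u_n(\xi_1)=u_n(\xi_0)+\nabla u_n$ gives $\nabla h=\Delta$ a.s.
Lemma \ref{small} now applies, and we have
\begin{equation}
\nabla h\in\LL_2,\qquad\E_0(\nabla h)=-Qf(\xi_0),\qquad
\frac{h(\xi_n)}{\sqrt n}\to0\quad\PP\text{-a.s.}\label{h}
\end{equation}

\emph{Step 2: from (\ref{h}) to the conclusions.} Define
\[
d(z,y)=f(y)+h(y)-h(z),\qquad D_k=d(\xi_{k-1},\xi_k),\qquad M_n=\sum_{k=1}^nD_k.
\]
By (\ref{h}), the $D_k$ are square integrable martingale differences. They are
stationary and ergodic, and $S_n-M_n=h(\xi_0)-h(\xi_n)$. This proves
(\ref{approx}). By (\ref{transfer}), for $\pi$-almost all $x$,
\[
\frac1{\sqrt n}\max_{k\leq n}|S_k-M_k|\to0\quad\PP^x\text{-a.s.}
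\]

What remains is the quenched functional CLT for $M_n$. It is well known, and
we recall the argument. For integers $K\geq0$ put
$V_K(z)=\int d(z,y)^2\mathbf{1}_{\{|d(z,y)|\geq K\}}Q(z,dy)$. By the
martingale property and Birkhoff's theorem, $\PP$-a.s.\ for all $k$ and $K$,
\[
\int d(\xi_{k-1},y)Q(\xi_{k-1},dy)=0,\qquad
\frac1n\sum_{j=1}^nV_K(\xi_{j-1})\to\E(D_1^2\mathbf{1}_{\{|D_1|\geq K\}}).
\]
For $\pi$-almost all $x$ these relations hold $\PP^x$-a.s., and all the $D_k$
are in $\LL_2(\PP^x)$. The chain has kernel $Q$ under $\PP^x$ too, so the
first relation says that $(M_n)$ is a $\PP^x$-martingale. The second gives
both conditions of Theorem \ref{mart}, with $\sigma^2=\E D_1^2$, on taking
$K=0$ and on letting $K\to\infty$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{ext}.}

Now put $\varphi=Q^mf$ and $w=\sum_{0\leq j<m}Q^jf$, and define $h_r$ by
(\ref{abel}). Since $\sum_{j=0}^nQ^j\varphi=\sum_{j=0}^{n+m}Q^jf-w$, condition
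(\ref{bounded}) gives $C=\sup_r\E_\pi|\varphi h_r|<\infty$. Nothing else was
used to derive (\ref{limit}), so (\ref{limit}) holds, and
$\E_\pi|\varphi u_n|\leq C$.

By the theorem of Koml\'{o}s (1967), a bounded sequence in $\LL_1(\pi)$ has a
subsequence whose arithmetic means converge a.s.\ to an integrable function.
Passing to such means preserves (\ref{limit}), so we may assume that
$\varphi u_n$ converges $\pi$-a.s.\ to an integrable function. Let $B$ be the
set where $u_n$ has a finite limit. It contains almost all of
$\{\varphi\neq0\}$, and if $\varphi=0$ a.s.\ then every $u_n$ vanishes. In
both cases $\pi(B)>0$. By (\ref{limit}),
$\mathbf{1}_B(\xi_0)=\mathbf{1}_B(\xi_1)$ a.s., so ergodicity gives
$\pi(B)=1$.

The limit $u=\lim_nu_n$ satisfies $\nabla u=\Delta$ and
$\varphi u\in\LL_1(\pi)$. Hence $u(\xi_n)/\sqrt n\to0$ a.s., by Lemma
\ref{small}. Since $w-f\in\LL_2(\pi)$ and $(Q-I)(w-f)=\varphi-Qf$, the
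function $h=u+w-f$ satisfies (\ref{h}), and Step 2 applies. $\square$

\bigskip

\textbf{Proof of Corollary \ref{cor}.}

Condition (a) gives (\ref{bounded}) with $m=0$, and (b) gives (\ref{bounded})
by the triangle inequality. Under (c), the sums $\sum_{j=0}^nQ^jf$ are bounded
in $\LL_q(\pi)$, because either they are dominated by $g_f\in\LL_q(\pi)$ or
they equal $v-Q^{n+1}v$ with $v\in\LL_q(\pi)$. H\"{o}lder's inequality then
gives (\ref{bounded}) with $m=0$. $\square$

\begin{remark}
\rm Barrera et al.\ (2016) reach their Theorem 3 through an approximation
criterion, their Theorem 2. It states that the quenched functional CLT holds
if, for $\pi$-almost all $x$ and all $\varepsilon>0$,
\[
\lim_m\limsup_n\PP^x\Big(\max_{k\leq n}|S_k(f_m)|>\varepsilon\sqrt n\Big)=0.
\]
We have not used it, but it too follows from Step 2, by essentially their
argument. We have $f-f_m=(I-Q)v_m$ with
$v_m=m^{-1}\sum_{k=1}^m\sum_{j=0}^{k-1}Q^jf\in\LL_2(\pi)$. So Step 2 applies
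to $f-f_m$ with $h=Qv_m$, and yields a quenched limit $\sigma_mW$, with law
$\nu_m$. Let $\mu_n$ be the law of $S_{[nt]}/\sqrt n$ under $\PP^x$ and let
$\rho$ be the Prokhorov distance. For $\pi$-almost all $x$, the hypothesis
gives $\delta_m:=\limsup_n\rho(\mu_n,\nu_m)\to0$. Since
$\rho(\nu_l,\nu_m)\leq\delta_l+\delta_m$, the sequence $\sigma_m$ has a finite
limit $\sigma$, and $\mu_n$ converges to the law of $\sigma W$. The same lines
with $t=1$ and without the maximum give their Theorem 1.
\end{remark}

\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Barrera, D., Peligrad, C. and Peligrad, M. (2016). On the functional CLT for
stationary Markov chains started at a point. \emph{Stochastic Process. Appl.}
126. arXiv:1503.05532.

Borodin, A. N. and Ibragimov, I. A. (1994). Limit theorems for functionals of
random walks. \emph{Trudy Mat. Inst. Steklov.} 195.

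Cuny, C. and Merlev\`{e}de, F. (2014). On martingale approximations and the
quenched weak invariance principle. \emph{Ann. Probab.} 42. arXiv:1202.2964.

Dedecker, J., Gou\"{e}zel, S. and Merlev\`{e}de, F. (2010). Some almost sure
results for unbounded functions of intermittent maps and their associated
Markov chains. \emph{Ann. Inst. H. Poincar\'{e} Probab. Statist.} 46.
arXiv:0907.1403.

Dedecker, J., Merlev\`{e}de, F. and Peligrad, M. (2014). A quenched weak
invariance principle. \emph{Ann. Inst. H. Poincar\'{e} Probab. Statist.} 50.
arXiv:1204.4554.

Dedecker, J. and Rio, E. (2000). On the functional central limit theorem for
stationary processes. \emph{Ann. Inst. H. Poincar\'{e} Probab. Statist.} 36,
1--34.

Derriennic, Y. and Lin, M. (2003). The central limit theorem for Markov chains
started at a point. \emph{Probab. Theory Related Fields} 125, 73--76.

Giraudo, D. (2015). Integrability conditions on coboundary and transfer
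function for limit theorems. arXiv:1505.05763.

Gordin, M. I. (1969). The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.} 10, 1174--1176.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer.

Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive
functionals of reversible Markov processes and applications to simple
exclusions. \emph{Comm. Math. Phys.} 104, 1--19.

Koml\'{o}s, J. (1967). A generalization of a problem of Steinhaus. \emph{Acta
Math. Acad. Sci. Hungar.} 18, 217--229.

Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive
functionals of Markov chains. \emph{Ann. Probab.} 28, 713--724.

Voln\'{y}, D. and Samek, P. (2000). On the invariance principle and the law of
iterated logarithm for stationary processes. In \emph{Mathematical Physics and
Stochastic Analysis}, World Scientific, 424--438.

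Voln\'{y}, D. and Woodroofe, M. (2010). An example of non-quenched convergence
in the conditional central limit theorem for partial sums of a linear process.
In \emph{Dependence in Probability, Analysis and Number Theory}, Kendrick
Press.

\endgroup

\end{document}
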